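\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{T}{Theorem}
\newtheorem*{theorem}{Main Theorem}
\newtheorem{cor}{Corollary}

\title[On characterization by spectrum of $S_{10}$]{On characterization by spectrum of the symmetric group of degree $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum $\omega(G)$ of a finite group $G$ is the set of orders of its elements. The group $G$ is {\it recognizable} (by spectrum) if $\omega(G)$ determines it up to isomorphism among finite groups, and {\it unrecognizable} if infinitely many finite groups share its spectrum.

The recognition problem has been solved for every symmetric group other than $S_{10}$. We settle this last case and find all the groups involved. A finite group has the same spectrum as $S_{10}$ if and only if it is $S_{10}$ or a semidirect product of a nontrivial elementary abelian $3$-group by $S_9$ in which the odd permutations act by inversion. In particular, $S_{10}$ is unrecognizable.
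\end{abstract}

\maketitle

All groups in this paper are finite. The {\it spectrum} $\omega(G)$ of a group $G$ consists of the orders of its elements, and groups with equal spectra are called {\it isospectral}. The {\it Gruenberg--Kegel graph} $\Gamma(G)$ keeps a part of this information: its vertices are the primes in $\omega(G)$, and distinct primes $r$ and $s$ are joined when $rs\in\omega(G)$.

\smallskip

\noindent A group $G$ is called
\begin{itemize}
\item {\it recognizable} (by spectrum) if every group isospectral to $G$ is isomorphic to $G$;
\item {\it unrecognizable} (by spectrum) if the groups isospectral to $G$ fall into infinitely many isomorphism classes.
\end{itemize}
By a theorem of V.~D.~Mazurov and W.~Shi~\cite{MazShi}, $G$ is unrecognizable exactly when some group isospectral to it has a nontrivial solvable normal subgroup.

\smallskip

For nonabelian simple groups the recognition problem is now solved~\cite{GSV}. The symmetric groups have been studied from this point of view since the 1990s, when C.~E.~Praeger and W.~Shi~\cite{PrShi} proved that $S_7$ is recognizable and $S_8$ is not. A series of further papers, concluded by those of I.~B.~Gorshkov~\cite{Gorshkov} and of I.~B.~Gorshkov and A.~N.~Grishkov~\cite{GorGri}, showed that $S_n$ is recognizable for $n=7$, $n=9$ and $n\ge 11$, and unrecognizable for $2\le n\le 6$ and $n=8$. The degree $10$ is the only one missing from these results (see the surveys \cite[Section~4]{survey} and \cite[Section~2]{Maslova}), and to our knowledge this case has remained open.

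For $k\ge1$, let $G_k$ be the semidirect product of an elementary abelian group of order $3^k$ by $S_9$, in which the even permutations act trivially and the odd ones act by inversion. For example, $G_1$ is the stabilizer in $A_{12}$ of a $3$-element set. Our result is as follows.

\begin{theorem}
A group is isospectral to $S_{10}$ if and only if it is isomorphic to $S_{10}$ or to $G_k$ for some $k\ge1$. In particular, $S_{10}$ is unrecognizable by spectrum.
\end{theorem}

Checking the spectrum of $G_k$ takes a few lines (Section~\ref{s:unrec}). The rest of the paper shows that there are no other examples. The graph $\Gamma(S_{10})$ is the complete graph on $2,3,5,7$ with the single edge $\{5,7\}$ removed. Hence the usual structure theorems, which need a prime nonadjacent to $2$, do not apply, and even solvable groups have to be considered.

Our approach resembles that of N.~V.~Maslova, V.~V.~Panshin and A.~M.~Staroletov~\cite{MPS}, who studied exceptional groups of Lie type and their Gruenberg--Kegel graphs. They control the solvable radical without first pinning down the simple composition factor. A suitable subgroup forces some element to fix a vector in a chief factor of the radical, and this creates a forbidden edge. A module that creates no new edge proves unrecognizability instead. We run a similar test with composite element orders in place of edges, and the only module to pass it is the sign module of $S_9$ over the field of order $3$. The use of Frobenius subgroups to produce new element orders goes back to Mazurov~\cite{Maz97}.

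The closest earlier results concern $A_{10}$. Mazurov~\cite{Maz98} found a group isospectral to $A_{10}$ whose solvable radical has order divisible by $7$, and Staroletov~\cite{Star} described the structure of the groups isospectral to $A_{10}$. In Section~\ref{s:7solv} we show that $S_{10}$ has no $7$-solvable counterpart of these groups. The remaining groups are treated in Section~\ref{s:main}. The classification of finite simple groups enters through Lemma~\ref{atlas}. No computer calculations are used.

\section{Preliminaries}

We write $K(X)$ for the solvable radical and $F(X)$ for the Fitting subgroup of a group $X$. Group structures are denoted as in~\cite{Atlas}. A {\it $p$-factor} of $X$ is a chief factor that is a $p$-group; we regard it as a vector space over $\mathbb F_p$. A solvable normal subgroup that centralizes all $p$-factors lying in it has a normal $p$-complement.

We use the standard facts on coprime action \cite[Chapters~5 and~6]{Gor} without comment. Invariant Sylow subgroups exist, and fixed points lift from quotients. An automorphism that is trivial on the factors of a series is trivial. A group acted on by a noncyclic elementary abelian group $E$ is generated by the centralizers of the nonidentity elements of $E$.

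An element of order $n$ is {\it full} on a vector space $V$ if its minimal polynomial on $V$ has degree $n$. A full element has a nonzero fixed vector. If an abelian group $Q$ of order prime to the characteristic acts on $V$, then its {\it weights} are the linear characters of $Q$ that occur in $V$ over the algebraic closure. If the action is faithful, they generate the character group of $Q$.

The first two lemmas are well known; compare~\cite{Maz97}.

\begin{lemma}\label{coset}
Let $U\le V\le M$ be normal subgroups of $X$ such that $V/U$ is an elementary abelian $p$-group centralized by $M$. Let $g\in X/M$ have order $n$, and let $g_1$ and $g_2$ be its $p$-part and $p'$-part. If $g_1$ is full on the nonzero space $C_{V/U}(g_2)$, then the coset $g$ contains an element of order divisible by $pn$. In particular, this holds if $g$ is full on $V/U$, or if $p\nmid n$ and $g$ has a nonzero fixed vector.
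\end{lemma}

\begin{proof}
We may assume that $U=1$. On $C_V(g_2)$ the operator $\nu=1+g+\dots+g^{n-1}$ equals $|g_2|(1+g_1+\dots+g_1^{|g_1|-1})$, so $v^\nu\ne1$ for some $v\in V$. Take $k$ in the coset $g$. If $p$ divides $|k^n|$, then $k$ is as required. Otherwise $(kv)^n=k^nv^\nu$ has order divisible by $p$, and $kv$ is as required.
\end{proof}

\begin{lemma}\label{weights}
Let a group $Q\langle g\rangle$ act on a vector space $V$, where $Q$ is an abelian normal subgroup of order prime to the characteristic. If some weight of $Q$ has a $\langle g\rangle$-orbit of length $|g|$, then $g$ is full on $V$. This is the case if $Q\langle g\rangle$ is a Frobenius group with kernel $Q$, and $Q$ acts nontrivially.
\end{lemma}

\begin{proof}
The images of a nonzero vector of that weight under the powers of $g$ are linearly independent.
\end{proof}

\begin{lemma}[{\cite[Theorem~B]{HH}, \cite{Shult}}]\label{hhs}
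Let an element $a$ of odd prime order $p$ normalize a $q$-group $Q$, where $q\ne p$. Let $Q\langle a\rangle$ act on a vector space $V$ of characteristic other than $q$, with $[Q,a]$ acting nontrivially. If $q$ is odd or $p$ is not a Fermat prime, then $a$ is full on $V$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~A and Lemma~1.2.5]{HH}}]\label{length}
Let $X$ be a $7$-solvable group with a Sylow $7$-subgroup $A$ of exponent $7$, and let $N=O_{7'}(X)$. Then $AN$ is normal in $X$, and $X/AN$ acts faithfully on the Frattini quotient of $AN/N$.
\end{lemma}

\begin{lemma}[\cite{Neumann}]\label{neumann}
A group of order divisible by $6$ in which every element has order at most $3$ is a Frobenius group with an elementary abelian kernel and a complement of prime order.
\end{lemma}

Suppose that $K=K(X)$ and that $X/K$ is almost simple with socle $S$. In this situation $X_0$ denotes the last term of the derived series of $X$, and $J=K\cap X_0$. Thus $X_0/J\cong S$, and every normal subgroup of $X$ lies in $K$ or contains $X_0$. A chief factor of $X$ lying in $K$ is {\it active} if $X_0$ acts nontrivially on it. Active factors are noncyclic, and in a chief series through $J$ they all lie in $J$.

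\begin{lemma}\label{active}
Suppose that all active factors of $X$ are $\pi$-groups. Then the image of $X_0$ in $X/O_\pi(J)$ is quasisimple, has a $\pi'$-group as its center, and is centralized by the image of $K$.
\end{lemma}

\begin{proof}
The group $J$ has a normal $p$-complement for each $p\notin\pi$. So, after factoring out $O_\pi(J)$, it is a nilpotent $\pi'$-group. The perfect group $X_0$ stabilizes a normal series of $J$ and therefore centralizes $J$. Now $[K,X_0,X_0]=1$, and the three subgroups lemma gives $[K,X_0]=1$.
\end{proof}

\begin{lemma}\label{U33}
Let $PSU_3(3)$ act on a vector space of characteristic $3$. If an element of order $7$ has a nonzero fixed vector, then so does some element of order $8$.
\end{lemma}

\begin{proof}
We may assume that the module is irreducible over $\overline{\mathbb F}_3$. By Steinberg's theorem it is the restriction of the $SL_3$-module of highest weight $(a,b)$ with $0\le a,b\le2$. On the natural module an element of order $7$ has eigenvalues $\zeta,\zeta^2,\zeta^4$, where $\zeta$ has order $7$. So it has no fixed vectors on the natural module, its symmetric square, or their duals. If $a=b$, then zero is a weight. There remain the weight $(2,1)$ and its dual. The module of highest weight $(2,1)$ has the extremal weight $2\varepsilon_1-\varepsilon_2$, which is trivial on $\operatorname{diag}(\theta,\theta^2,\theta^5)\in SU_3(3)$, where $\theta$ has order $8$.
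\end{proof}

\section{Groups whose element orders occur in $S_{10}$}

From the partitions of $10$ we obtain
\[
\omega(S_{10})=\{1,2,3,4,5,6,7,8,9,10,12,14,15,20,21,30\}.
\]
Call a group $X$ {\it admissible} if $\omega(X)\subseteq\omega(S_{10})$. Sections of admissible groups are admissible. An admissible group has no element of any of the orders
\begin{equation}\label{forb}
16,\ 18,\ 24,\ 25,\ 27,\ 28,\ 35,\ 40,\ 42,\ 45,\ 49,\ 60,\ 63.
\end{equation}
Most arguments below end by producing one of these orders.

The simple groups whose orders have no prime divisor greater than $7$ are listed in \cite[Table~1]{Za09}. Two of them, $PSL_2(49)$ and $PSp_4(7)$, have elements of order $25$. The information on the others is taken from~\cite{Atlas}.

\begin{lemma}\label{atlas}
Every admissible nonabelian simple group $S$ appears in the following table. Here $m$ is the order of the Schur multiplier, $o=|\operatorname{Out}(S)|$, and $\Lambda=\omega(S)\cap\{8,9,21\}$.
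\[
\begin{array}{l|c|c|c|c||l|c|c|c|c}
S&|S|_5&m&o&\Lambda&S&|S|_5&m&o&\Lambda\\ \hline
A_5&5&2&2&-&PSL_3(4)&5&48&12&-\\
A_6&5&6&4&-&PSU_3(5)&125&3&6&8\\
PSU_4(2)&5&2&2&9&J_2&25&2&2&8\\
PSL_2(7)&1&2&2&-&A_9&5&2&2&9\\
PSL_2(8)&1&1&3&9&A_{10}&25&2&2&8,9,21\\
PSU_3(3)&1&1&2&8&PSU_4(3)&5&36&8&8,9\\
A_7&5&6&2&-&PSp_6(2)&5&2&1&8,9\\
A_8&5&2&2&-&P\Omega_8^+(2)&25&4&6&8,9
\end{array}
\]
Only $A_5$, $A_6$ and $PSU_4(2)$ have order prime to $7$. Moreover, the following statements hold.
\begin{enumerate}
\item If $7$ divides $|S|$ and $S\not\cong PSL_2(8)$, then $S$ contains $PSL_2(7)$. Hence every quasisimple group with central quotient $S$ contains a Frobenius group of order $21$.
\item The groups $PSL_2(8)$, $A_8$, $A_9$, $A_{10}$, $PSp_6(2)$ and $P\Omega_8^+(2)$ contain a Frobenius group $2^3{:}7$.
\item The group $PSU_4(2)$ contains a Frobenius group $2^4{:}5$. The groups $PSL_3(4)$ and $PSU_4(3)$ contain a subgroup $2^4{:}A_5$ in which $A_5$ is transitive on the involutions of $2^4$.
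\item The group $J_2$ contains $PSU_3(3)$ and $A_4\times A_5$. If $35$ divides $|S|$ and $S\not\cong J_2,PSL_3(4)$, then $S$ contains $A_7$. In both cases some element of order $3$ of $S$ lies in a subgroup $A_4$ and centralizes a four-group; in $A_7$ a $3$-cycle has these properties.
\item If $3$ divides $m$ and $9\notin\omega(S)$, then every element of order $3$ in $S$ is conjugate to its inverse.
\item The groups $PGU_3(5)$ and $P\Omega_8^+(2).3$ have elements of order $24$.
\item Let $S=PSL_3(4)$. The group $PGL_3(4)$ has elements of order $21$ and none of order $9$. Each of its elements of order $3$ outside $S$ centralizes an element of $S$ of order $5$ or $7$. An element of order $5$ is self-centralizing in $S$, and its centralizer in $\operatorname{Aut}(S)$ has order $30$.
\item In $2.A_n$, a product of two disjoint transpositions lifts to elements of order $4$, and a product of four lifts to involutions.
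\end{enumerate}
\end{lemma}

In the rest of this section $X$ is an admissible group and $K=K(X)$.

\begin{lemma}\label{cent}
$(1)$ If $a\in X$ has order $7$, then $C_X(a)$ is a solvable $\{2,3,7\}$-group whose $7'$-elements have order at most $3$. Its Sylow $2$-subgroups or its Sylow $3$-subgroups are cyclic.

$(2)$ If $X$ has an elementary abelian subgroup $E$ of order $7^3$, then $O_{7'}(X)$ does not contain both a noncyclic $2$-factor and a noncyclic $3$-factor of $X$.
\end{lemma}

\begin{proof}
The statement on element orders follows from~\eqref{forb}. Each of $PSL_2(7)$, $PSL_2(8)$ and $PSU_3(3)$ has an element of order $4$ or $9$, so $C_X(a)$ is solvable. Now apply Lemma~\ref{neumann} to a Hall $\{2,3\}$-subgroup.

Let $W$ be a noncyclic $2$-factor or $3$-factor in $O_{7'}(X)$. Nontrivial irreducible $E$-submodules of $W$ have dimension $3$ or $6$. So, whether or not $E$ acts trivially, a subgroup of index at most $7$ in $E$ has a noncyclic fixed space on $W$. Two such subgroups intersect nontrivially, and (2) follows from (1).
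\end{proof}

\begin{lemma}\label{hall}
If $X$ is solvable and $35$ divides $|X|$, then a Hall $\{5,7\}$-subgroup of $X$ is a Frobenius group with a complement of prime order.
\end{lemma}

\begin{proof}
By the Gruenberg--Kegel theorem \cite[Theorem~A]{Williams}, this subgroup is a Frobenius or a $2$-Frobenius group. In the second case it would have a Frobenius quotient with cyclic kernel and cyclic complement. By~\eqref{forb} this quotient would have order $35$, which is impossible. A Frobenius complement of odd prime exponent has prime order.
\end{proof}

\begin{lemma}\label{almost}
If $7$ divides $|X/K|$, then $X/K$ is almost simple and its socle has order divisible by $7$.
\end{lemma}

\begin{proof}
Suppose that the socle of $X/K$ has order prime to $7$. An element of order $7$ either normalizes one of its simple factors, and then centralizes it, or permutes seven factors and centralizes a diagonal subgroup. Both contradict Lemma~\ref{cent}. So some simple factor has order divisible by $7$, and by the same lemma there are no other factors.
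\end{proof}

In the next three lemmas $X/K$ is almost simple with socle $S$.

\begin{lemma}\label{nine}
If $9\in\omega(X)$ and no $3$-factor of $X$ is active, then $9\in\omega(S)$.
\end{lemma}

\begin{proof}
Suppose that $9\notin\omega(S)$. By Lemma~\ref{active} we may assume that $X_0$ is quasisimple, that its center is a $3$-group, and that $[K,X_0]=1$. Since $X_0$ has an element of order $5$ or $7$, we have $9\notin\omega(K)$.

The center of $X_0$ has order at most $3$. If it is nontrivial, then by Lemma~\ref{atlas}(5) every $3$-element $h\in X_0$ is conjugate to $h^{-1}z$ with $z$ central. As $h^3$ is central, this gives $h^3=h^{-3}$. Hence $9\notin\omega(X_0)$, and so $9\notin\omega(X_0K)$.

Thus an element $g$ of order $9$ induces an outer automorphism of $S$. By Lemma~\ref{atlas}(6),(7), we have $S\cong PSL_3(4)$, and $[g,v]\in Z(X_0)$ for some $v\in X_0$ of order $5$ or $7$. Then $g$ centralizes $v$, and $X$ has an element of order $45$ or $63$.
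\end{proof}

\begin{lemma}\label{57}
Suppose that $7$ divides $|S|$ and $35$ does not divide $|K|$. Let $V$ be a $p$-factor in $K$, where $p\in\{5,7\}$. Then $V$ is active, $X_0/C_{X_0}(V)$ is quasisimple, and $S$ is not one of the groups in Lemma~{\rm\ref{atlas}(2)}.
\end{lemma}

\begin{proof}
The factor $V$ is active by Lemma~\ref{cent}(1). Pass to $X/C_X(V)$, so that $F(K)$ is a $\{2,3\}$-group. By Lemma~\ref{coset}, no element of order $7$ is full on $V$. By Lemma~\ref{hhs}, an element of order $7$ therefore centralizes every $2$-subgroup and every $3$-subgroup that it normalizes. Hence $X_0$ centralizes $F(K)$, so $J\le C_K(F(K))\le F(K)$ and $J$ is central in $X_0$. A subgroup $2^3{:}7$ of $S$ would give a $2$-subgroup that is normalized, but not centralized, by an element of order $7$.
\end{proof}

\begin{lemma}\label{2A7}
If $X_0\cong 2.A_7$, then $20\notin\omega(X)$.
\end{lemma}

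\begin{proof}
The group $K$ centralizes $X_0$, so it has no elements of order $4$ or $5$. If $20\in\omega(X)$, then $10\in\omega(X/K)$, and so $X/K\cong S_7$. Let $k$ be a $2$-element that maps to a $4$-cycle. Then $k^2=k_0c$ for some $2$-elements $k_0\in X_0$ and $c\in K$. Here $|k_0|=4$ by Lemma~\ref{atlas}(8), and $c^2=1$, so $|k|=8$. The element of order $3$ in $X_0$ that maps to a given $3$-cycle on the remaining three points commutes with $k$. Hence $24\in\omega(X)$.
\end{proof}

\section{Groups isospectral to $S_{10}$ are not $7$-solvable}\label{s:7solv}

In this section and in Section~\ref{s:main}, $G$ is a group with $\omega(G)=\omega(S_{10})$, and $K=K(G)$.

\begin{T}\label{T1}
The order of $G/K$ is divisible by $7$.
\end{T}

Assume the contrary. The preimage of a Sylow $5$-subgroup of $G/K$ is solvable. By Lemma~\ref{hall}, $G$ has a Hall $\{5,7\}$-subgroup that is a Frobenius group with a complement of order $5$ or $7$. We reach a contradiction through the following four lemmas.

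\begin{lemma}\label{compl5}
The complement has order $5$.
\end{lemma}

\begin{proof}
Suppose that the Hall subgroup is $P\rtimes\langle x\rangle$ with $|x|=7$. Then $G=KN_G(\langle x\rangle)$, so $G$ is solvable by Lemma~\ref{cent}. Write $C_G(x)=\langle x\rangle\times D$. Since $14,21\in\omega(G)$, Lemma~\ref{neumann} shows that $D$ is a Frobenius group whose kernel is a $q$-group and whose complement $\langle c\rangle$ has order $r$, where $\{q,r\}=\{2,3\}$.

Let $V$ be any $5$-factor and $\widetilde G=G/C_G(V)$. The element $x$ is fixed-point-free on $V$. By Lemma~\ref{hhs}, $\widetilde x$ centralizes $F(\widetilde G)$, so $\langle\widetilde x\rangle$ is normal in $\widetilde G$. In particular, $\widetilde G$ is a $5'$-group. We claim the following.

\smallskip
$(*)$ {\it If a $p$-element $g$, where $p\in\{2,3\}$, is fixed-point-free on $V$, then some element of order $p$ in $\widetilde G$ centralizes $\widetilde x$ and is fixed-point-free on $V$.}
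\smallskip

Indeed, let $g_1$ generate $C_{\langle\widetilde g\rangle}(\widetilde x)$. Then $g_1^p=1$ by Lemma~\ref{cent}. If $C_V(g_1)\ne0$, then $\widetilde g\notin\langle g_1\rangle$, and the Frobenius group $\langle\widetilde x,\widetilde g\rangle/\langle g_1\rangle$ of order $7p$ acts on $C_V(g_1)$. By Lemma~\ref{weights}, $g$ then has a fixed vector. This proves $(*)$.

Suppose that $P$ acts nontrivially on a $p$-factor $W$ with $p\in\{2,3\}$. The element $x$ fixes no nontrivial irreducible character of $P$, so $[W,P]$ is a free $\langle x\rangle$-module. Its dimension is also divisible by $4$, the order of $p$ modulo $5$. Hence $\dim C_W(x)\ge4$, which forces $p=q$. It follows that the normal closure $L$ of $P$ centralizes all chief factors except, possibly, some $q$-factors. So $L=Q\rtimes P$ for a normal $q$-subgroup $Q$ of $G$.

Suppose that $Q\ne1$. Then $P$ acts nontrivially on some $q$-factor $W$. Let $V$ be a minimal normal subgroup of $G/C_G(W)$ contained in the image of $L$; it is a $5$-factor. If $c$ acts nontrivially on $V$, then it moves some weight of $V$ on $W$. The orbit of this weight under $\langle xc\rangle$ has length $7r$, and Lemmas~\ref{coset} and~\ref{weights} give an element of order $7rq=42$. So $c$ centralizes $V$. Hence so does its normal closure $D$ in $D$, and $C_{\widetilde G}(\widetilde x)=\langle\widetilde x\rangle$. Now take an $r$-element $g$ of order $8$ or $9$. It normalizes a Sylow $5$-subgroup of $L$, and acts on it fixed-point-freely by~\eqref{forb}. This contradicts $(*)$.

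Thus $P$ is normal in $G$. Let $V\le P$ be a minimal normal subgroup. Elements of order $8$ and $9$ are fixed-point-free on $V$. By $(*)$, the group $\widetilde G$ contains the central involution $-1$ and an element of order $3$ that centralizes $\widetilde x$. So $42\in\omega(G)$.
\end{proof}

From now on the Hall subgroup is $A\rtimes\langle u\rangle$, where $|u|=5$. Since $7$ has order $4$ modulo $5$, every nontrivial $u$-invariant elementary abelian section of $A$ has rank at least $4$. Put $N=O_{7'}(G)$ and $H=G/AN$. By Lemma~\ref{length}, $H$ acts faithfully on $A/\Phi(A)$, and $u$ is fixed-point-free there. In particular, $N$ is a $\{2,3\}$-group. If $G$ is nonsolvable, then $G/K$ is almost simple, since $|G|_5=5$, and its socle $S$ is $A_5$, $A_6$ or $PSU_4(2)$.

\begin{lemma}\label{Nstructure}
The cube of every element of order $9$ lies in $N$, and $N$ contains a noncyclic $3$-factor of $G$. The normal closure of $A$ is $L=Q\rtimes A$, where $Q$ is a normal $3$-subgroup of $G$.
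\end{lemma}

\begin{proof}
By Lemma~\ref{hhs}, the image of $u$ centralizes every $3$-subgroup of $H$ that it normalizes. So $u$ centralizes every $3$-factor of $H$.

Suppose that $S\cong PSU_4(2)$. By Lemma~\ref{weights}, $u$ centralizes every minimal normal $2$-subgroup of $H$. Such a subgroup would be centralized by $H_0$ and would give an element of order $18$. Hence $F(H)$ is a $3$-group, and $H_0$ centralizes it. So $H_0$ is quasisimple with a center of odd order, that is, $H_0\cong S$. Now the subgroup $2^4{:}5$ gives a fixed vector for $u$, a contradiction. Thus $S\not\cong PSU_4(2)$.

Let $X$ be $G$ or $H$. If $u$ centralizes all $3$-factors of $X$, then $9\notin\omega(X)$. For nonsolvable $X$ this is Lemma~\ref{nine}. For solvable $X$, a Hall $\{3,5\}$-subgroup containing $u$ has a normal Sylow $3$-subgroup by Burnside's theorem; $u$ centralizes it, and $45\notin\omega(X)$.

Taking $X=H$ gives the first assertion. Taking $X=G$ shows that $u$ acts nontrivially on a $3$-factor in $N$, and this factor is noncyclic. By Lemma~\ref{cent}(2), all $2$-factors in $N$ have order $2$. So $L$ has a normal $2$-complement. As $L$ is generated by $7$-elements, it has odd order, and the last assertion follows.
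\end{proof}

\begin{lemma}\label{Q1}
$Q=1$.
\end{lemma}

\begin{proof}
Suppose not. Then $A$ acts nontrivially on a $3$-factor $W$ in $Q$. Let $V$ be a minimal normal subgroup of $G/C_G(W)$ contained in the image of $L$. It is a $7$-group of rank at least $4$. Observe that an involution $k$ which normalizes $A$ and has $C_A(k)$ noncyclic inverts $Q$. Otherwise a nontrivial element of $C_A(k)$ has a fixed point on $C_Q(k)$, and $42\in\omega(G)$.

Let $T$ be a Sylow $2$-subgroup normalizing $A$. Every nontrivial element of $C_T(V)$ has a noncyclic centralizer in $A$, so it is an involution and inverts $Q$. Hence $|C_T(V)|\le2$. Let $s\in T$ have order $8$. If $s^4$ acts nontrivially on $V$, then $s$ has an orbit of length $8$ on the weights of $V$ on $W$, and $24\in\omega(G)$. So $C_T(V)=\langle s^4\rangle$. Since $28\notin\omega(G)$, the element $s^2$ is fixed-point-free on $A$, and so it inverts $V$. Therefore $s^{\pm2}$ are the only elements of $T$ that invert $V$. In particular, no involution of $G$ inverts $V$.

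Take commuting elements $e$, $h$, $v$ of orders $2$, $3$, $5$. After conjugation, $ev$ normalizes $A$. Since $e$ does not invert $V$, the $v$-invariant group $C_A(e)$ is nontrivial, and hence noncyclic. So $e$ inverts $Q$. It follows that $C_L(e)=C_A(e)$, and that $e$ is central modulo $C_G(W)$, so $C_L(e)$ covers $V$. Both $h$ and $v$ normalize $C_L(e)$, and both are fixed-point-free on it by~\eqref{forb}. Thus every nontrivial weight of $V$ on $W$ has an orbit of length $15$ under $\langle hv\rangle$. By Lemmas~\ref{coset} and~\ref{weights}, $45\in\omega(G)$.
\end{proof}

Now $A$ is normal in $G$. We identify $H$ with a subgroup of $G/N$ no longer, and instead fix a complement $Y$ to $A$ in $G$. Then $N=C_Y(A)$.

\begin{lemma}\label{unique}
A Sylow $2$-subgroup $T$ of $Y$ has a unique involution $t$, and $C_A(t)\ne1$.
\end{lemma}

\begin{proof}
The elements of $N$ have order at most $3$, and the Sylow $3$-subgroups of $N$ are noncyclic. By Lemma~\ref{neumann}, $B=O_3(N)$ has index at most $2$ in $N$. Since $42\notin\omega(G)$, an involution of $Y$ that has a nontrivial fixed point on $A$ inverts $B$. Since $14\in\omega(G)$, some involution $t\in T$ has this property. So $B$ is elementary abelian. Let $g\in Y$ have order $9$. Then $g^3\in B$ by Lemma~\ref{Nstructure}.

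Suppose that $t$ is not the only involution of $T$. Then $t$ lies in a four-group $\langle t,z\rangle$. The elements $z$ and $zt$ do not both invert $B$, so we may assume that $z$ does not. Then $z$ is fixed-point-free on $A$. Hence $z$ inverts $A$ and is central in $Y$ modulo $N$.

Let $N=B$. Then $t$ inverts some nontrivial element of $A$, and $zt$ fixes this element. So $zt$ inverts $B$, and $z$ centralizes $B$. It follows that $z$ centralizes $\langle g\rangle B$, and $18\in\omega(G)$.

Let $|N:B|=2$, and let $E$ be a Sylow $2$-subgroup of $\langle z\rangle N$. Then $EB/B$ is a normal four-group in $Y/B$ containing the normal subgroup $N/B$, so $g$ centralizes it. The group $B$ is the direct product of the weight spaces of $E$, and $g$ normalizes each of them. In $\langle g\rangle BE$, factor out all of them except one in which $g^3$ has a nontrivial component. Some involution of $E$ centralizes the remaining space, and hence it centralizes the image of $\langle g\rangle B$. Again $18\in\omega(G)$.
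\end{proof}

We can now finish the proof of Theorem~\ref{T1}. All involutions of $Y$ are conjugate to $t$, so $C_Y(t)$ contains an element $k$ of order $15$. The kernel of the action of $C_Y(t)$ on $C_A(t)$ is a $2$-group of exponent $2$ by~\eqref{forb}, so it equals $\langle t\rangle$. Let $w\in T$ have order $4$. Then $w^2=t$ and $w$ is fixed-point-free on $C_A(t)$, so $w$ inverts $C_A(t)$. Hence $\langle w\rangle$ is normal in $C_Y(t)$. Thus $k$ centralizes $w$, and $60\in\omega(G)$. This contradiction proves the theorem.

\section{Unrecognizability of the group $S_{10}$ by spectrum}\label{s:unrec}

This section contains the ``if'' part of Main Theorem.

\begin{prop}\label{example}
For every $k\ge1$ we have $\omega(G_k)=\omega(S_{10})$. In particular, $S_{10}$ is unrecognizable by spectrum.
\end{prop}

\begin{proof}
The cycle types on nine points give
\[
\omega(S_9)=\omega(S_{10})\setminus\{21,30\},\qquad \omega(A_9)=\{1,2,3,4,5,6,7,9,10,12,15\}.
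\]
Write an element of $G_k$ as $v\sigma$, with $v\in O_3(G_k)$ and $\sigma\in S_9$. If $\sigma$ is odd, then $(v\sigma)^2=\sigma^2$ and $|\sigma|$ is even, so $|v\sigma|=|\sigma|$. If $\sigma$ is even and $v\ne1$, then $|v\sigma|$ is the least common multiple of $3$ and $|\sigma|$. These multiples are $3$, $6$, $9$, $12$, $15$, $21$ and $30$. Hence $\omega(G_k)=\omega(S_9)\cup\{21,30\}$.
\end{proof}

\section{Description of the groups isospectral to $S_{10}$}\label{s:main}

It remains to prove the ``only if'' part of Main Theorem.

\begin{T}\label{T2}
If $\omega(G)=\omega(S_{10})$, then $G\cong S_{10}$ or $G\cong G_k$ for some $k\ge1$.
\end{T}

By Theorem~\ref{T1} and Lemma~\ref{almost}, $G/K$ is almost simple, and its socle $S$ has order divisible by $7$. As before, $G_0$ is the last term of the derived series of $G$, and $J=K\cap G_0$. The next three lemmas restrict the chief factors in $K$ before we identify $S$.

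\begin{lemma}\label{no7}
The order of $K$ is prime to $7$.
\end{lemma}

\begin{proof}
Suppose not, and let $x\notin K$ have order $7$. If $5$ divides $|K|$, then Lemma~\ref{hall} applied to $K\langle x\rangle$ shows that a Sylow $5$-subgroup of $K$ has order $5$. By the Frattini argument its centralizer involves $S$, and $35\in\omega(G)$. So $5$ divides $|S|$ and not $|K|$.

The normalizer of a Sylow $7$-subgroup $A$ of $K$ contains a Sylow $5$-subgroup of $G$, which acts fixed-point-freely on $A$. So this subgroup is $\langle u\rangle$ with $|u|=5$, and $Z(A)$ has rank at least $4$. Let $V$ be a $7$-factor in $K$. By Lemmas~\ref{57} and~\ref{atlas}, the group $E=G_0/C_{G_0}(V)$ is quasisimple, and $S$ is $A_7$, $PSL_3(4)$ or $PSU_4(3)$. Elements of order $5$ in $E$ are fixed-point-free on $V$.

Suppose that $S\not\cong A_7$. Take the subgroup $2^4$ from Lemma~\ref{atlas}(3), and let $Q$ be the Sylow $2$-subgroup of its preimage in $E$. The group $Z=O_2(Z(E))$ has exponent at most $2$ by Lemma~\ref{cent}. Squaring induces a quadratic map $Q/Z\to Z$ that is constant on the nonzero vectors. The values of a quadratic map on a $3$-dimensional space over $\mathbb F_2$ sum to zero, so this constant is zero. Thus $Q$ is elementary abelian. By Lemma~\ref{weights}, an element of order $5$ normalizing $Q$ has a fixed vector on $V$, a contradiction.

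So $S\cong A_7$. If $|Z(E)|$ is odd, then by Lemma~\ref{atlas}(4),(5) some $h\in E$ of order $3$ lies in a subgroup $A_4$ and centralizes a four-group. Then $C_V(h)\ne0$, some involution of this four-group has a fixed vector in $C_V(h)$, and $42\in\omega(G)$. Hence $|Z(E)|$ is even.

Let $J_1$ be the intersection of the centralizers in $J$ of all $7$-factors in $K$. It has a normal $7$-complement, and $G_0$ centralizes $J/J_1$ by Lemma~\ref{57}. So, up to $G$-isomorphism, all active $2$-factors and $3$-factors lie in $O_{7'}(G)$. Some $3$-factor is active by Lemma~\ref{nine}, and then no $2$-factor is active by Lemma~\ref{cent}(2). Put $X=G/O_{\{3,7\}}(J)$. By Lemma~\ref{active} and the previous paragraph, $X_0\cong2.A_7$. But $20\in\omega(X)$, contrary to Lemma~\ref{2A7}.
\end{proof}

If $S\cong PSL_2(8)$, then $5$ divides $|K|$, which Lemma~\ref{57} forbids. So Lemma~\ref{atlas}(1) applies to $S$.

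\begin{lemma}\label{mixed}
If some $3$-factor of $G$ is active, then all active factors are $3$-groups.
\end{lemma}

\begin{proof}
Suppose not. Among the quotients of $G$ by normal subgroups in $K$, choose a smallest one, $X$, that has both an active $3$-factor and an active $3'$-factor. Let $V\le K(X)$ be a minimal normal subgroup of $X$, and put $Y=X/V$. Then $V$ is active. The group $Y$ has active factors, and all of them are of the other kind. We produce an element of order $18$ or $45$.

\smallskip
{\it Case $1$: $V$ is a $3$-group.} Put $M=O_{\{2,5\}}(Y_0)$. By Lemmas~\ref{active} and~\ref{atlas}(1) and the Schur--Zassenhaus theorem, $Y_0$ contains a Frobenius group $F=\langle x\rangle\rtimes\langle y\rangle$ of order $21$. The element $x$ does not centralize $M$. Let $Q\le M$ be a minimal $F$-invariant subgroup that $x$ does not centralize. Then $Q=[Q,x]$ is a $q$-group with $q\in\{2,5\}$, the module $Q/\Phi(Q)$ is irreducible, and $\Phi(Q)$ is centralized by $x$ and hence by $Q$.

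If $q=5$, then $\Phi(Q)=1$ and $Q$ has rank $6$, so $C_Q(y)$ has rank $2$. If $q=2$, then $Q/\Phi(Q)$ has order $8$, and $x$ is transitive on its nonzero vectors. The squaring argument from Lemma~\ref{no7} again gives $\Phi(Q)=1$, and $|C_Q(y)|=2$.

We claim that $y$ is full on $C_V(b)$ for some $b\in C_Q(y)$ of order $q$. If $Q$ centralizes $V$, this follows from Lemma~\ref{weights} applied to $F$. Otherwise it suffices to find $b$ and a weight $\lambda$ of $Q$ on $V$ with $\lambda^y\ne\lambda$ and $\lambda(b)=1$. For $q=5$, take any weight moved by $y$ and choose $b$ in its kernel. For $q=2$, all seven nontrivial characters are weights, and $y$ permutes cyclically the three that are trivial on $C_Q(y)$. This proves the claim. By Lemma~\ref{coset} applied to $yb$, we obtain $9q\in\omega(X)$.

\smallskip
In the remaining two cases $V$ is a $q$-group with $q\in\{2,5\}$. Put $R=O_3(Y_0)$ and $R_0=C_R(V)$. By Lemma~\ref{active}, $Y_0/R$ is quasisimple. It suffices to find an element of order $9$, in $Y$ or in $Y/C_Y(V)$, with a nonzero fixed vector on $V$.

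\smallskip
{\it Case $2$: $Y_0$ centralizes $R/R_0$.} Then $Y_0/R_0$ is quasisimple, so it contains a Frobenius group $\langle x\rangle\rtimes\langle y\rangle$ of order $21$. By Lemma~\ref{weights}, $y$ is full both on $V$ and on an active $3$-factor in $R_0$. By Lemma~\ref{coset}, the coset $y$ contains an element of order $9$, and this element has a fixed vector on $V$.

\smallskip
{\it Case $3$: $Y_0$ does not centralize $R/R_0$.} We work in $Y/C_Y(V)$ and keep the letter $R$ for the image of $R$. By Lemma~\ref{atlas}(1) and the Frattini argument, there are an element $x$ of order $7$ and a $3$-element $y$ such that $x^y=x^2$ and $c=y^3\in R$. Since $[R,x]\ne1$, Lemma~\ref{hhs} gives $C_V(x)\ne0$. So $q=2$. By~\eqref{forb}, the group $Z=C_R(x)$ has exponent at most $3$, and its nonidentity elements are fixed-point-free on $C_V(x)$. Hence $|Z|\le3$. Note that $c\in Z$.

Let $P\le R$ be a minimal $\langle x,y\rangle$-invariant subgroup that $x$ does not centralize. Then $P=[P,x]$, $\Phi(P)\le Z$, and $\overline P=P/\Phi(P)$ is an irreducible $\langle x,y\rangle$-module on which $x$ has no fixed vectors. Both $\Phi(P)$ and $c$ are central in $P\langle x,y\rangle$. The module $\overline P$ has dimension at least $6$ and is free for $\langle y\rangle/\langle c\rangle$. So the image $I$ of $1+y+y^2$ on $\overline P$ has dimension at least $2$. For $r\in P$ we have
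\begin{equation}\label{cube}
(yr)^3=c\,r^{y^2}r^yr.
\end{equation}
If the image $n(r)\in I$ of $r^{y^2}r^yr$ is nontrivial, then $(yr)^3\notin Z$, and so $yr$ has order $9$. Let $U$ be a composition factor of $V\otimes\overline{\mathbb F}_2$ for $P\langle x,y\rangle$ on which $P$ acts nontrivially.

Suppose that a generator $z$ of $\Phi(P)$ acts on $U$ as a nontrivial scalar. Since $P=[P,x]$ and $C_P(x)\ne1$, the group $P$ is nonabelian, and $Z(P)=Z$ by minimality. Take $g=yr$ with $n(r)\ne1$. Then $g^3\in P\setminus Z(P)$ is conjugate to $g^3z$ and to $g^3z^2$, so $C_U(g^3)\ne0$. The eigenvalues of $g$ on this space are cube roots of unity. Hence one of the elements $g$, $gz$, $gz^2$ of order $9$ has a fixed vector.

Suppose now that $\Phi(P)$ acts trivially on $U$. Then $\overline P$ acts faithfully on $U$, so some weight $\lambda$ is nontrivial on $I$. Such a weight is moved by $y$. Let $c$ act on $U$ as the scalar $\gamma$. As $\dim I\ge2$, we can choose $r$ with $n(r)\ne1$ and $\lambda(n(r))=\gamma^{-1}$. The element $yr$ of order $9$ permutes three weight spaces cyclically, and by~\eqref{cube} its cube is trivial on them. So it has a fixed vector.
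\end{proof}

\begin{lemma}\label{no3}
No $3$-factor of $G$ is active.
\end{lemma}

\begin{proof}
Suppose the contrary. By Lemmas~\ref{57}, \ref{no7} and~\ref{mixed}, $K$ is a $\{2,3\}$-group, and so $5$ divides $|S|$. Put $X=G/O_3(K)$ and $K^*=K/O_3(K)$. By Lemma~\ref{active}, $X_0$ is quasisimple, $Z(X_0)$ is a $2$-group, $[K^*,X_0]=1$, and $O_3(K)$ contains an active factor $W$. The group $X$ acts on every $3$-factor in $O_3(K)$, and $20\in\omega(X)$. We use the following fact.

\smallskip
$(**)$ {\it An element $h\in X$ of order $3$ that is full on $W$ centralizes no four-group of $X$.}
\smallskip

Indeed, $h$ would be full on a weight space of the four-group, and so on $C_W(e)$ for one of its involutions $e$. Lemma~\ref{coset} would then give an element of order $18$.

Let $\langle x\rangle\rtimes\langle y\rangle\le X_0$ be a Frobenius group of order $21$. Then $y$ is full on every active $3$-factor. The group $K^*$ has no elements of order $4$ because it centralizes $x$, and it has no four-groups by $(**)$. So it has a normal $2$-complement, and $|K^*|\le2$.

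\smallskip
{\it Case $S\not\cong PSL_3(4)$.} If $X_0\cong S$, then Lemmas~\ref{atlas}(4) and~\ref{weights} contradict $(**)$. So $X_0\cong2.S$. Then $9\notin\omega(S)$, and hence $S$ is $A_7$, $A_8$ or $J_2$. Lemma~\ref{2A7} excludes $A_7$. In $A_8$ the image of $y$ is conjugate to $(123)(456)$, which commutes with $(14)(25)(36)(78)$. By Lemma~\ref{atlas}(8), $y$ then centralizes a four-group, contrary to $(**)$.

Let $S\cong J_2$. Since $21\notin\omega(G/K)$, an element of order $7$ centralizes a nontrivial element of $O_3(K)$. So it has a fixed vector on some $3$-factor in $O_3(K)$. The subgroup $PSU_3(3)$ of $S$ has trivial multiplier and lifts to $X_0$. By Lemmas~\ref{U33} and~\ref{coset}, $24\in\omega(G)$.

\smallskip
{\it Case $S\cong PSL_3(4)$.} Let $u\in G$ have order $5$; it generates a Sylow subgroup. By Lemma~\ref{atlas}(7), and since $20\in\omega(G)$, a Sylow $2$-subgroup of $C_G(u)$ is cyclic of order $4$ and its involution lies in $K$. Since $30\in\omega(G)$, the group $C_G(u)$ contains commuting elements $e$ and $h$ of orders $2$ and $3$. Thus $e\in K$, and the image of $e$ is central in $X$.

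Suppose that $h\in K$. Then $e$ has a fixed vector on some $3$-factor in $O_3(K)$, and so centralizes it. Apply Lemma~\ref{coset} to $ye$ if this factor is active, and to $xe$ if it is not. We obtain an element of order $18$ or $42$. Suppose that $h\notin K$. Then $G/K$ has an element of order $15$, so it contains $PGL_3(4)$ and has an element of order $21$. Hence $42\in\omega(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T2}}]
By Lemmas~\ref{no3} and~\ref{nine}, $9\in\omega(S)$. So $S$ is one of
\[
A_9,\quad A_{10},\quad PSU_4(3),\quad PSp_6(2),\quad P\Omega_8^+(2).
\]
Since $18\notin\omega(G)$, every $2$-factor in $K$ is active.

Suppose that $V$ is a $5$-factor in $K$. By Lemma~\ref{57}, $S\cong PSU_4(3)$ and $G_0/C_{G_0}(V)$ is quasisimple. Its center has odd order, so it contains a Frobenius group $2^4{:}5$. By Lemmas~\ref{coset} and~\ref{weights}, $25\in\omega(G)$. Thus $K$ is a $\{2,3\}$-group.

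\smallskip
{\it Case $3\nmid|K|$.} Here $21\in\omega(G/K)$. By the table and statement~(6) in Lemma~\ref{atlas}, $S\cong A_{10}$. The subgroup $S_5\wr S_2$ of $S_{10}$ contains a Frobenius group $5^2{:}8$ whose complement is generated by a permutation of cycle type $(8,2)$. This Frobenius group lies in $A_{10}$. If $K\ne1$, then its action on a $2$-factor in $K$ gives an element of order $16$. So $K=1$. As $14\notin\omega(A_{10})$, we conclude that $G\cong S_{10}$.

\smallskip
{\it Case $3\mid|K|$.} The group $G_0$ centralizes a $3$-factor in $K$, so $8\notin\omega(S)$ and $S\cong A_9$. The multiplier of $A_9$ has order $2$. By Lemma~\ref{active} with $\pi=\{2\}$, it follows that $J$ is a $2$-group. The group $K/J$ has no active factors, so it is a nontrivial $3$-group, and $G/J$ contains $K/J\times A_9$. In particular, $G/J$ contains a subgroup $3^2\times A_6$.

Suppose that $J\ne1$, and let $V$ be a $2$-factor in $J$. It is the sum of the spaces $C_V(h)$, where $h$ runs over the nonidentity elements of $3^2$. The subgroup $A_6$ acts nontrivially on one of these spaces. Since $A_6$ contains a Frobenius group $3^2{:}4$, some element of order $4$ is full on that space. By Lemma~\ref{coset}, $24\in\omega(G)$. Hence $J=1$, and $K\times A_9$ is normal in $G$.

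This normal subgroup has no elements of order $14$. So some involution $t\notin K\times A_9$ centralizes an element of order $7$, and $G=K\rtimes(A_9\langle t\rangle)$ with $A_9\langle t\rangle\cong S_9$. Since $42\notin\omega(G)$, the involution $t$ inverts $K$. Since $63\notin\omega(G)$, the abelian group $K$ has exponent $3$. Therefore $G\cong G_k$, where $|K|=3^k$.
\end{proof}

Main Theorem follows from Proposition~\ref{example} and Theorem~\ref{T2}. Together with the results quoted in the introduction, it completes the solution of the recognition problem for symmetric groups.

\begin{cor}
Let $n\ge2$. The group $S_n$ is unrecognizable by spectrum if $n\in\{2,3,4,5,6,8,10\}$, and is recognizable by spectrum otherwise.
\end{cor}

Following~\cite{MazShi}, call a group {\it critical} if none of its proper sections is isospectral to it.

\begin{cor}
Up to isomorphism, $S_{10}$ and $G_1$ are the only critical groups isospectral to $S_{10}$. The group $S_{10}$ is the only group with this spectrum and trivial solvable radical.
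\end{cor}

\begin{proof}
For $k\ge2$, the group $G_1$ is a proper quotient of $G_k$. Neither of the orders $|G_1|=3\cdot9!$ and $|S_{10}|=10\cdot9!$ divides the other. Now apply Main Theorem.
\end{proof}

\end{document}
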